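\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hspace{\stretch{1}}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Assumption}
\title{The curse of complexity for continuous-time switched linear quadratic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Max-plus methods approximate the value function of a switched linear quadratic problem by a maximum of quadratic forms. They avoid the curse of dimensionality, but the known dimension-free bounds on the number of forms are exponential in $1/\eps$, where $\eps$ is the accuracy. We show that, for $M$ modes and unrestricted state dimension, the number of forms needed is $\exp\exp\Theta(\sqrt{\ln M\,\ln(1/\eps)})$. This is smaller than $\exp(\eps^{-a})$ for every $a>0$, and larger than every power of $1/\eps$. The upper bound is attained by pre-computing Riccati solutions along a finite list of switching signals, which does not depend on the matrices or on their size. The lower bound holds for arbitrary quadratic forms. Under the exponential time hypothesis it also holds for the running time of every algorithm, max-plus or not. The upper bound extends to analytic nonlinear systems on a finite horizon.
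\end{abstract}

\section{Introduction}
Optimal switching between linear dynamics with quadratic costs arises in worst-case analysis, in hybrid control and in sensor scheduling. The value function solves a Hamilton--Jacobi--Bellman (HJB) equation, and grid-based solvers have a cost that is exponential in the state dimension $d$. Max-plus methods \cite{FM00,McE07} use another representation. Every switching signal defines a Riccati solution, and the value function is the supremum of the corresponding quadratic forms. McEneaney \cite{McE07} observed that this gives a method whose cost is only cubic in $d$.

The drawback is that the Riccati solutions form a tree, which branches at every time step. This is known as the \emph{curse of complexity}. With $N$ steps of length $\tau$ and $M$ modes, the tree has $M^N$ leaves. McEneaney and Kluberg \cite{MK09} bounded the error by $O(\sqrt\tau)+O(1/(N\tau))$, which gives $\exp O(\eps^{-3})$ forms for accuracy $\eps$. Under different technical assumptions, Qu \cite{Qu14} obtained $O(\tau)+O(e^{-\alpha N\tau})$, hence $\exp O(\eps^{-1}\ln(1/\eps))$ forms. To our knowledge this is the best dimension-free bound so far.

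Much effort has gone into pruning the tree, by semidefinite programming \cite{MDG08}, facility location \cite{GMQ11} or random sampling \cite{Qu14b}. Similar trees appear in discrete-time sensor scheduling, see \cite{Vitus12} and the survey \cite{Ballotta26}. Gaubert, McEneaney and Qu \cite{GMQ11} showed that, in fixed dimension, approximating a smooth function by quadratic functions with a common Hessian requires a number of terms of order $\eps^{-d/2}$. This does not say what pruning can achieve uniformly in $d$, which is the regime the method was designed for. As far as we know, it has remained open whether the exponential growth in $1/\eps$ is unavoidable, and whether polynomial growth is possible.

In this paper we prove that neither is the case. Let $K(\eps)$ be the number of quadratic forms needed in the worst case over all dimensions, see Section \ref{sec-problem}. There is an absolute constant $c>0$ such that, as $\eps\to0$,
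\begin{equation}\label{eq:main}
c\,\sqrt{\ln M\,\ln(1/\eps)}\ \le\ \ln\ln K(\eps)\ \le\ (2+o(1))\sqrt{\ln M\,\ln(1/\eps)}.
\end{equation}
The upper bound comes with an algorithm that is polynomial in $d$, see Theorem \ref{th:upper}. The lower bound is unconditional, see Theorem \ref{th:lower}. Under the exponential time hypothesis it also applies to every algorithm that evaluates the value function at one point, see Theorem \ref{th:eth}. Switched problems in discrete time are known to be NP-hard \cite{WH20}, but that does not determine the dependence on $\eps$ in continuous time with bounded coefficients.

Our approach follows the idea that de Saporta and Costa \cite{dSC16} introduced for filtering semi-Markov jump linear systems. They quantize the driving signal into finitely many representative trajectories and solve the Riccati equation off line along each of them. A Lipschitz property of the Riccati flow then bounds the loss. In our problem the signal is a control, and the quantizer must work for all signals. Quantizing the jump times alone gives back the exponential count. We therefore add a second stage, which merges two pieces of signal when they contain each short pattern of modes equally often.

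Several ingredients are classical. Expansions in iterated integrals of the input go back to Chen and Fliess \cite{Chen57,Fliess81}. They underlie high-order schemes for control systems \cite{GK01} and the reduction of cubature trees \cite{LL12}. Our equivalence of words is the binomial equivalence of \cite{RS15}. The first stage of the quantizer is sum-up rounding \cite{SBD12}. The words used in the lower bounds refine the Prouhet--Thue--Morse doubling found in \cite{Manvel91}.

Section \ref{sec-problem} states the problem. The approximation is built in Section \ref{sec-scheme} and analysed in Section \ref{sec-convergence}. Section \ref{sec-lower} contains the lower bounds, Section \ref{sec-example} a small example, and Section \ref{sec-conclusion} some final comments.

\section{Problem setting}\label{sec-problem}
We write $|x|$ for the Euclidean norm, $\|A\|$ for the induced matrix norm and $A'$ for the transpose. Symmetric matrices are ordered in the semidefinite sense. Throughout, $0<\eps\le1/2$ and $L=\ln(1/\eps)$.

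Fix $M\ge2$. A \emph{signal} is a measurable function $\mu$ of time with values in $\{1,\dots,M\}$. Consider the system
\begin{equation*}
\dot\xi(t)=A_{\mu(t)}\xi(t)+B_{\mu(t)}\eta(t),\qquad \xi(0)=x\in\dR^d,
\end{equation*}
with square integrable input $\eta$, and the value function
\begin{equation*}
V(x)=\sup_{T\ge0}\ \sup_{\mu,\eta}\int_0^T\big(\xi(t)'D_{\mu(t)}\xi(t)-|\eta(t)|^2\big)dt .
\end{equation*}
With $\Sigma_m=B_mB_m'$, the associated HJB equation is
\begin{equation*}
\max_m\big\{x'D_mx+\nabla V'A_mx+\tfrac14\nabla V'\Sigma_m\nabla V\big\}=0 .
\end{equation*}
We fix two rational numbers $b\ge1$ and $0\le\gamma<1$ and work with the following class.

\begin{hyp}\label{hyp}
For every $m$, one has $A_m+A_m'\le-2I$, $\|A_m\|\le b$, $0\le D_m\le I$ and $\|\Sigma_m\|\le\gamma$.
\end{hyp}
After rescaling time and cost, these are the standing conditions of \cite{McE07,MK09} for purely quadratic Hamiltonians, with the bound on $\|A_m\|$ made explicit. The dimension is not restricted. We set
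\begin{equation*}
\beta=2b+2,\qquad \kappa=2(1-\gamma).
\end{equation*}

Define $F_m(P)=A_m'P+PA_m+P\Sigma_mP+D_m$, and let $\phi_\mu(P_0,t)$ be the solution of
\begin{equation}\label{eq:ric}
\dot P(t)=F_{\mu(t)}(P(t)),\qquad P(0)=P_0 .
\end{equation}
By Lemma \ref{lem:lip} below, it exists for all times when $0\le P_0\le I$. Let $P$ be the solution started from $0$ and driven by the reversed signal $\mu(T-\cdot)$. Differentiating $\xi(t)'P(T-t)\xi(t)$ shows that the integral in the definition of $V$ equals
\begin{equation*}
x'P(T)x-\int_0^T|\eta(t)-B_{\mu(t)}'P(T-t)\xi(t)|^2dt .
\end{equation*}
Since $D_m\ge0$, a longer horizon can only increase the supremum. Hence, for every $T\ge0$,
\begin{equation}\label{eq:V}
V(x)=\sup_{T'\ge T}\ \sup_\mu\ x'\phi_\mu(0,T')x .
\end{equation}

We denote by $K(\eps)$ the smallest integer $K$ with the following property. For every $d$ and all data satisfying Assumption \ref{hyp}, there are symmetric matrices $Q_1,\dots,Q_K$ such that
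\begin{equation}\label{eq:approx}
\big|V(x)-\max_{i\le K}x'Q_ix\big|\le\eps|x|^2\qquad\text{for all }x\in\dR^d .
\end{equation}
The $Q_i$ need not be Riccati solutions. A lower bound on $K(\eps)$ thus applies to every pruning rule.

\section{Approximate value function}\label{sec-scheme}
The scheme has a step $\tau$, a block length $h=N\tau$, a horizon $T=Jh$ and an order $n\ge1$. We first select a list of signals, then solve Eq.~\eqref{eq:ric} along each of them, and finally take a maximum.

\subsection{Discretization of the switching signal}
A word $u=u_1\cdots u_N$ over $\{1,\dots,M\}$ is identified with the signal equal to $u_i$ on $[(i-1)\tau,i\tau)$. For a word $w$ of length $|w|=k$, let $\binom uw$ be the number of index sets $i_1<\dots<i_k$ such that $u_{i_1}\cdots u_{i_k}=w$. The empty word is denoted by $\emptyset$, and $\binom u\emptyset=1$. Two words $u,v$ are \emph{$n$-equivalent} if
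\begin{equation*}
\binom uw=\binom vw\qquad\text{for all }|w|\le n .
\end{equation*}

\begin{lemma}\label{lem:count}
The words of length $N$ form at most $\Gamma=(N+1)^{2nM^n}$ classes. A set $\mathcal W$ containing one word of each class can be computed in time polynomial in $\Gamma$.
\end{lemma}
\pf There are at most $2M^n$ nonempty words $w$ with $|w|\le n$, and each count takes at most $(N+1)^n$ values. For letters $m\neq m'$ one has
\begin{equation*}
\binom{um}{wm}=\binom u{wm}+\binom uw,\qquad \binom{um}{wm'}=\binom u{wm'} .
\end{equation*}
So the class of $um$ is determined by $m$ and the class of $u$. Given representatives of length $j$, append every letter and delete duplicates by sorting the vectors of counts. This gives representatives of length $j+1$. There are $N$ rounds, with at most $M\Gamma$ candidates each.
\epf

\subsection{Pre-computation of the Riccati solutions}
Let $\mathcal W^J$ be the set of concatenations of $J$ words of $\mathcal W$. It involves neither the matrices nor $d$. We store the table
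\begin{equation*}
\mathcal T=\{\phi_u(0,T):\ u\in\mathcal W^J\},
\end{equation*}
which has at most $\Gamma^J$ entries. It is a subset of the leaves of the usual max-plus tree with step $\tau$.

\subsection{On-line evaluation}
Given a state $x$, we return
\begin{equation*}
\wh V(x)=\max_{P\in\mathcal T}x'Px .
\end{equation*}
The maximizing word, read backwards, is a signal that achieves this value.

\section{Convergence of the approximation}\label{sec-convergence}
We begin with Lipschitz estimates for the Riccati flow whose constants do not depend on $d$. We then bound the error of each stage of the quantizer and tune the parameters. Assumption \ref{hyp} is in force in the first three subsections.

\subsection{Regularity of the Riccati flow}
For symmetric $P,Q$, expanding the products gives
\begin{equation}\label{eq:diff}
F_m(P)-F_m(Q)=G'(P-Q)+(P-Q)G,\qquad G=A_m+\tfrac12\Sigma_m(P+Q).
\end{equation}
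If $0\le P,Q\le I$, then $G+G'\le-\kappa I$, $\|G\|\le\beta/2$ and $\|F_m(P)\|\le\beta$.

\begin{lemma}\label{lem:lip}
If $0\le P_0,Q_0\le I$, then for every signal $\mu$ and every $t\ge0$ one has $0\le\phi_\mu(P_0,t)\le I$ and
\begin{equation*}
\|\phi_\mu(P_0,t)-\phi_\mu(Q_0,t)\|\le e^{-\kappa t}\|P_0-Q_0\| .
\end{equation*}
\end{lemma}
\pf Apply Eq.~\eqref{eq:diff} to the pairs $(P,0)$ and $(I,P)$. On the interval of existence, both $P$ and $I-P$ solve equations of the form $\dot X=G'X+XG+R$. The forcing terms are $R=D_\mu\ge0$ and $R=-F_\mu(I)\ge0$, respectively. By variation of constants, both matrices stay positive semidefinite, so the solution is global.

The difference of two solutions satisfies the same equation with $R=0$. It equals $U(t,0)(P_0-Q_0)U(t,0)'$, where $U$ is the transition matrix of $G'$. As $G+G'\le-\kappa I$, one has $\|U(t,s)\|\le e^{-\kappa(t-s)/2}$.
\epf

We also use the standard linear representation of Eq.~\eqref{eq:ric}. Set
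\begin{equation*}
H_m=\begin{pmatrix}-A_m&-\Sigma_m\\ D_m&A_m'\end{pmatrix},\qquad\text{so that }\|H_m\|\le\beta/2,
\end{equation*}
and let $\Theta_\mu(t)$ solve $\dot\Theta=H_\mu\Theta$ with $\Theta(0)=I$.

\begin{lemma}\label{lem:ham}
Let $0\le P_0\le I$, $P=\phi_\mu(P_0,t)$ and $\binom XY=\Theta_\mu(t)\binom I{P_0}$. Then $Y=PX$ and $\|X^{-1}\|\le e^{\beta t/2}$. Moreover, if $\binom{\wh X}{\wh Y}=\wh\Theta\binom I{P_0}$ for some matrix $\wh\Theta$, and $\wh X$ is invertible, then
\begin{equation*}
\|\wh Y\wh X^{-1}-P\|\le2\|\wh\Theta-\Theta_\mu(t)\|\,\|\wh X^{-1}\| .
\end{equation*}
\end{lemma}
\pf Let $X$ solve $\dot X=-(A_\mu+\Sigma_\mu P)X$ with $X(0)=I$. Then $\binom X{PX}$ solves the linear system with matrix $H_\mu$. This proves the first two claims. For the last one, write
\begin{equation*}
\wh Y\wh X^{-1}-P=(-P\ \ I)\,\big(\wh\Theta-\Theta_\mu(t)\big)\binom I{P_0}\wh X^{-1},
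\end{equation*}
and note that the two block factors have norm at most $\sqrt2$.
\epf

\subsection{Error bounds for the Riccati solutions}
The first stage moves all jumps to the time grid.

\begin{lemma}\label{lem:round}
For every signal $\mu$ on $[0,T]$ there is a word $\wh\mu$ of length $JN$ such that the functions
\begin{equation*}
g_m(t)=\int_0^t\big(\ind{\mu(s)=m}-\ind{\wh\mu(s)=m}\big)ds
\end{equation*}
satisfy $|g_m|\le M\tau$, and such that $\|\phi_\mu(0,T)-\phi_{\wh\mu}(0,T)\|\le3M^2\beta^2\tau/\kappa$.
\end{lemma}
\pf On $[j\tau,(j+1)\tau)$, choose the mode that maximizes $g_m(j\tau)+\int_{j\tau}^{(j+1)\tau}\ind{\mu(s)=m}ds$. These $M$ numbers add up to $\tau$, so the largest is positive. By induction, $g_m\ge-\tau$ at all grid points. Since $\sum_mg_m=0$, also $g_m\le(M-1)\tau$ there. As $|\dot g_m|\le1$, we obtain $|g_m|\le M\tau$ everywhere.

Let $P,\wh P$ be the two solutions and $X=P-\wh P$. By Eq.~\eqref{eq:diff} in mode $\wh\mu(t)$,
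\begin{equation*}
\dot X=G'X+XG+\sum_m\dot g_mF_m(P).
\end{equation*}
Hence $X(T)=\sum_m\int_0^T\dot g_m(s)Z_m(s)ds$, where $Z_m(s)=U(T,s)F_m(P(s))U(T,s)'$. We have $\|\dot P\|\le\beta$, and therefore $\|\frac d{ds}F_m(P(s))\|\le\beta^2$. It follows that $\|Z_m(T)\|\le\beta$ and $\|\dot Z_m(s)\|\le2\beta^2e^{-\kappa(T-s)}$. Integration by parts gives $\|X(T)\|\le M^2\tau(\beta+2\beta^2/\kappa)$, and $\kappa\le\beta$ completes the proof.
\epf

The second stage replaces each block by its representative. The bound does not depend on the number of jumps in the block.

\begin{lemma}\label{lem:block}
Suppose that $\beta h\le1$. If $u,v$ are $n$-equivalent words of length $N$ and $0\le P_0\le I$, then
\begin{equation*}
\|\phi_u(P_0,h)-\phi_v(P_0,h)\|\le8(\beta h)^{n+1}.
\end{equation*}
\end{lemma}
\pf Set $E_m=e^{\tau H_m}-I$, so that $\|E_m\|\le\beta\tau$. Then
\begin{equation}\label{eq:expand}
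\Theta_u(h)=(I+E_{u_N})\cdots(I+E_{u_1})=\sum_{k=0}^N\ \sum_{|w|=k}\binom uwE_{w_k}\cdots E_{w_1}.
\end{equation}
The terms with $k\le n$ are the same for $u$ and $v$. Since $\sum_{|w|=k}\binom uw=\binom Nk$, the remaining terms have total norm at most $\sum_{k>n}(\beta h)^k/k!\le(\beta h)^{n+1}$. Thus $\|\Theta_u(h)-\Theta_v(h)\|\le2(\beta h)^{n+1}$. We conclude by Lemma \ref{lem:ham} with $\mu=v$ and $\wh\Theta=\Theta_u(h)$, for which $\|\wh X^{-1}\|\le e^{1/2}\le2$.
\epf

\begin{theorem}\label{th:net}
Suppose that $\beta h\le1$. For every $T'\ge T$ and every signal $\mu$, there is $P\in\mathcal T$ such that
\begin{equation*}
\|\phi_\mu(0,T')-P\|\le e^{-\kappa T}+\frac{3M^2\beta^2}{\kappa}\,\tau+\frac{16\beta}{\kappa}(\beta h)^n .
\end{equation*}
\end{theorem}
\pf Restart the solution from $0$ at time $T'-T$. By Lemma \ref{lem:lip}, this changes its final value by at most $e^{-\kappa T}$. Round the remaining signal by Lemma \ref{lem:round}, which gives the second term. Finally replace each of the $J$ blocks by its representative in $\mathcal W$. By Lemmas \ref{lem:lip} and \ref{lem:block}, the error $e_j$ of this last step after $j$ blocks satisfies
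\begin{equation*}
e_0=0,\qquad e_{j+1}\le e^{-\kappa h}e_j+8(\beta h)^{n+1}.
\end{equation*}
As $\kappa h\le1$, we have $1-e^{-\kappa h}\ge\kappa h/2$, whence $e_J\le16\beta(\beta h)^n/\kappa$.
\epf

\begin{rem}
The proof uses only that $\Sigma_m$ is symmetric with norm at most $\gamma$, and not its sign. Theorem \ref{th:net} therefore also covers the Riccati equations of switched regulators and of Kalman--Bucy sensor scheduling, where $\Sigma_m\le0$, under the bounds of Assumption \ref{hyp}.
\end{rem}

\subsection{Error bound for the value function}
\begin{theorem}\label{th:upper}
There is a constant $C=C(M,b,\gamma)$ such that, for every $\eps$ and every $n\ge1$, the parameters can be chosen so that
\begin{equation*}
0\le V(x)-\wh V(x)\le\eps|x|^2\quad\text{for all }x,\qquad \ln|\mathcal T|\le CnM^n\eps^{-1/n}L^2 .
\end{equation*}
In particular,
\begin{equation*}
\ln K(\eps)\le CL^{5/2}\exp\big(2\sqrt{L\ln M}\big).
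\end{equation*}
For rational data of bit size $\mathsf s$, including a point $x$ with $|x|\le1$, the number $V(x)$ can be computed within $\eps$ in time $\mathsf s^{O(1)}\exp\big(CL^{5/2}e^{2\sqrt{L\ln M}}\big)$.
\end{theorem}
\pf Choose
\begin{equation*}
\frac1{\beta h}=\Big\lceil\Big(\frac{48\beta}{\kappa\eps}\Big)^{1/n}\Big\rceil,\qquad N=\Big\lceil\frac{9M^2\beta}{\kappa\eps}\Big\rceil,\qquad J=\Big\lceil\frac{\ln(3/\eps)}{\kappa h}\Big\rceil .
\end{equation*}
Each term in Theorem \ref{th:net} is then at most $\eps/3$, and Eq.~\eqref{eq:V} gives the two inequalities for $V-\wh V$. Next, $J=O(\eps^{-1/n}L)$ and $\ln\Gamma=O(nM^nL)$, which bounds $\ln|\mathcal T|\le J\ln\Gamma$. For $n=\lceil\sqrt{L/\ln M}\rceil$, one has $M^n\le Me^{\sqrt{L\ln M}}$ and $\eps^{-1/n}\le e^{\sqrt{L\ln M}}$. The bound on $K(\eps)$ follows.

For the running time, use these parameters with $\eps/2$ in place of $\eps$, and compute $\mathcal W$ by Lemma \ref{lem:count}. For each $u\in\mathcal W^J$, form $\wh\Theta$ by replacing each of the $JN$ factors $e^{\tau H_m}$ of $\Theta_u(T)$ by its Taylor polynomial of degree $p$. Then $\|\wh\Theta-\Theta_u(T)\|\le JNe^{\beta T/2}/(p+1)!$. Both $JN$ and $e^{\beta T/2}$ are polynomial in $1/\eps$. So some $p=O(L)$ makes this error at most $\eps e^{-\beta T/2}/8$.

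Lemma \ref{lem:ham} with $P_0=0$ now gives first $\|\wh X^{-1}\|\le2e^{\beta T/2}$, and then $\|\wh Y\wh X^{-1}-\phi_u(0,T)\|\le\eps/2$. The products and the inversion are done in exact rational arithmetic, in time polynomial in $\mathsf s$ and $JNp$. There are at most $\Gamma^J$ words $u$, and the claim follows after enlarging $C$.
\epf

\subsection{Nonlinear dynamics}
The same lists work beyond Riccati equations. Fix a horizon $T$ and any norm $\|\cdot\|$ on $\mathbb C^d$. Consider $\dot x=f_\mu(x)$, and let $\mathcal X\subset\dR^d$ be a convex set that is invariant for every signal.

\begin{theorem}\label{th:nonlinear}
Suppose that each $f_m$ is holomorphic and bounded by $1$ on $\mathcal X+\{\zeta:\|\zeta\|<2\}$. There is a list of at most $\exp\big(CL^{3/2}e^{2\sqrt{L\ln M}}\big)$ signals, with $C=C(M,T)$, such that every state reached at time $T$ from $x_0\in\mathcal X$ is within $\eps$ of the state reached from $x_0$ by a signal of the list. The list depends only on $M$, $T$ and $\eps$.
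\end{theorem}
\pf By Cauchy's estimate, $\|Df_m\|\le1$ within distance $1$ of $\mathcal X$. Round the signal as in Lemma \ref{lem:round}. Integration by parts and Gronwall's lemma bound the resulting error by $M^2\tau(1+T)e^T$.

Let $h<1$, $x\in\mathcal X$, and let $u$ be a word of length $N$. For complex $|\lambda|<1/h$, the solution of $\dot y=\lambda f_u(y)$ started from $x$ stays within distance $1$ of $x$ up to time $h$. Its endpoint $y_u(\lambda)$ is holomorphic in $\lambda$. Its Taylor series is the formal series
\begin{equation*}
\big(e^{\lambda\tau\mathcal L_{u_1}}\cdots e^{\lambda\tau\mathcal L_{u_N}}\,\mathrm{id}\big)(x),
\end{equation*}
where $\mathcal L_m$ is differentiation along $f_m$. Each $e^{\lambda\tau\mathcal L_m}-I$ is divisible by $\lambda$. Expanding as in Eq.~\eqref{eq:expand}, we see that $y_u-y_v$ vanishes to order $n+1$ at $0$ when $u,v$ are $n$-equivalent. It is bounded by $2$, so Schwarz's lemma gives $\|y_u(1)-y_v(1)\|\le2h^{n+1}$. By Gronwall's lemma, replacing all $J=T/h$ blocks costs at most $2Te^Th^n$.

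It suffices to take $N=O(1/\eps)$, $J=O(\eps^{-1/n})$ and $n=\lceil\sqrt{L/\ln M}\rceil$. The list $\mathcal W^J$ then has the stated size.
\epf

\section{Optimality of the rate}\label{sec-lower}
In this section $M$ is fixed and $b\ge9$. We set $c=1/260$ and make no attempt to optimize this constant. We first show that a signal on $[0,1]$ can store $r$ independent bits in iterated integrals of order $O(\ln r)$. We then read these bits with a quadratic cost.

\subsection{Storing bits in a signal}
We work with formal series in noncommuting variables $e_1,\dots,e_M$. We write $[p,p']=pp'-p'p$, and $\langle p,w\rangle$ for the coefficient of $e_{w_1}\cdots e_{w_k}$ in $p$. For a word $u$, set $\Pi(u)=\exp(e_{u_1})\cdots\exp(e_{u_{|u|}})$. A homogeneous polynomial $p$ of degree $k\ge1$ has \emph{cost} $\ell\ge1$ if there are words $u,v$ of length at most $\ell$ such that
\begin{equation*}
\Pi(u)-\Pi(v)=p+\text{terms of degree}>k .
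\end{equation*}

\begin{lemma}\label{lem:cost}
Each $e_m$ has cost $1$. Let $p,p'$ have the same degree and costs $\ell,\ell'$. Then $p\pm p'$ has cost $\ell+\ell'$, and $[e_m,p]$ has cost $5\ell$. If $g$ is an iterated bracket of $B$ variables, then $[g,p]$ has cost $10^B\ell$.
\end{lemma}
\pf For $e_m$ take the pair $(m,\emptyset)$. Exchanging the two words changes the sign. The identity
\begin{equation*}
\Pi(uu')-\Pi(vv')=(\Pi(u)-\Pi(v))\Pi(u')+\Pi(v)(\Pi(u')-\Pi(v'))
\end{equation*}
shows that concatenating pairs adds the polynomials.

Let $(u,v)$ be a pair for $p$, put $\Delta=\Pi(u)-\Pi(v)$, and let $\pi$ be the part of degree one of $\Pi(v)$. Up to terms of degree greater than $k+1$,
\begin{align*}
\Pi(vmu)-\Pi(umv)&=\Pi(v)\Pi(m)\Delta-\Delta\Pi(m)\Pi(v)=[\pi+e_m,p],\\
\Pi(uv)-\Pi(vu)&=\Delta\Pi(v)-\Pi(v)\Delta=-[\pi,p].
\end{align*}
Adding the two shows that $[e_m,p]$ has cost $4\ell+1\le5\ell$. Finally, by the Jacobi identity, $[g,\cdot]$ is a signed sum of $2^{B-1}$ compositions of $B$ maps of the form $[e_m,\cdot]$.
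\epf

We choose iterated brackets $g_0,\dots,g_q$ of a common degree $B$, and words $\omega_0,\dots,\omega_q$ of length $B$, as follows. If $M\ge3$, take $B=1$, $q=M-1$, $(g_0,\omega_0)=(e_M,M)$ and $(g_i,\omega_i)=(e_i,i)$ for $1\le i\le q$. If $M=2$, take $B=4$, $q=2$ and
\begin{gather*}
g_0=[e_1,[e_1,[e_1,e_2]]],\qquad g_1=[e_1,[[e_1,e_2],e_2]],\qquad g_2=[[[e_1,e_2],e_2],e_2],\\
\omega_0=1112,\qquad\omega_1=1122,\qquad\omega_2=1222 .
\end{gather*}
In both cases $\langle g_i,\omega_j\rangle=\ind{i=j}$, and $\omega_0$ does not end with the letter $1$. For an integer $k\ge1$, set
\begin{equation*}
r=q^k,\qquad n=B(k+1),\qquad N=10^nr,\qquad\delta=N^{-n}.
\end{equation*}
Since $q\ge\sqrt M$, $r\le M^n$ and $n\le8k$, one has
\begin{equation}\label{eq:sizes}
\ln r\ge\tfrac k2\ln M,\qquad\ln(1/\delta)\le320\,k^2\ln M .
\end{equation}

For a signal $\mu$, let $S(t)=(S_w(t))_{|w|\le n}$ be the vector of its iterated integrals. That is, $S_\emptyset=1$, $\dot S_{wm}=\ind{\mu=m}S_w$ and $S_{wm}(0)=0$. This is a linear system $\dot S=R_\mu S$ with $\|R_m\|\le1$ and a unit initial vector $S^0$. Its coordinates are nonnegative, and $\sum_{|w|=n}S_w(t)=t^n/n!$. For $j\in\{1,\dots,q\}^k$, put $\omega(j)=\omega_{j_1}\cdots\omega_{j_k}\omega_0$. Let $z(S)=(S_{\omega(j)})_j\in\dR^r$ collect the corresponding coordinates. Then $|z(S(t))|\le1$ for $t\le1$.

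\begin{lemma}\label{lem:bits}
There is a rational vector $z^0\in\dR^r$, computable in time polynomial in $r$, with the following property. For every $a\in\{0,1\}^r$ there is a signal $\mu^a$ such that
\begin{equation*}
z(S(t))=z^a:=z^0+\delta a\qquad\text{for all }t\ge1 .
\end{equation*}
\end{lemma}
\pf Let $p_j=[g_{j_1},[g_{j_2},\dots,[g_{j_k},g_0]\dots]]$. It has degree $n$, and cost $10^n$ by Lemma \ref{lem:cost}. Expand $p_j$ into products of the $g_i$. The only product ending with $g_0$ is $g_{j_1}\cdots g_{j_k}g_0$, and its sign is positive. All the $g_i$ have degree $B$, so coefficients factorize block by block. Therefore $\langle p_j,\omega(j')\rangle=\ind{j=j'}$.

Let $(u^j,v^j)$ be a pair of words for $p_j$. Form the word $u^a$ by concatenating, in a fixed order of the indices $j$, the word $u^j$ if $a_j=1$ and the word $v^j$ otherwise. It has length at most $N$. Write $u^0$ for the word obtained with $a=0$. Up to terms of degree greater than $n$,
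\begin{equation*}
\Pi(u^a)-\Pi(u^0)=\sum_ja_jp_j .
\end{equation*}
Let $\mu^a$ follow $u^a$ with step $1/N$, and then stay in mode $1$ forever. At the end of the word, $S_w=N^{-n}\langle\Pi(u^a),w\rangle$ for $|w|=n$. The coordinates $S_{\omega(j)}$ stay constant afterwards, because $\omega(j)$ does not end with $1$. This proves the formula. The vector $z^0$ is obtained by multiplying at most $N$ series truncated at degree $n$. Both $N$ and $M^n$ are polynomial in $r$.
\epf

\subsection{Reading the bits with a quadratic cost}
The cost is integrated from time $0$, while the bits are available only from time $1$. We use a weight that is negligible on $[0,1]$. Set
\begin{equation*}
\nu=\lceil\ln(1/\delta)\rceil,\qquad\varphi(t)=e^{-10t}(t^\nu/\nu!)^2,\qquad\vartheta=\int_0^\infty\varphi(t)dt .
\end{equation*}
One has $\vartheta=\binom{2\nu}\nu10^{-2\nu-1}\ge10^{-2\nu-1}$ and $\int_0^1\varphi\le(e/\nu)^{2\nu}$. Hence, for $k$ large enough,
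\begin{equation}\label{eq:weight}
\vartheta\ge\delta^5,\qquad\int_0^1\varphi(t)dt\le\delta^{20}.
\end{equation}

\begin{lemma}\label{lem:real}
Consider a system $\dot y=\Lambda_\mu y$ in $\dR^{d_0}$ with $\|\Lambda_m\|\le3$, and a matrix $O$ with $\|O\|\le1$. Define
\begin{equation*}
W(y_0)=\inf_\mu\int_0^\infty\varphi(t)|Oy(t)|^2dt,\qquad y(0)=y_0 .
\end{equation*}
There are data in dimension $(\nu+1)d_0$ satisfying Assumption \ref{hyp}, with all $D_m$ positive definite, and a unit vector $\chi^0\in\dR^{\nu+1}$, such that
\begin{equation*}
20\,V(y_0\otimes\chi^0)=|y_0|^2-W(y_0)\qquad\text{for all }y_0 .
\end{equation*}
\end{lemma}
\pf Let $\chi^0,\dots,\chi^\nu$ be the canonical basis of $\dR^{\nu+1}$. Let $Z$ be the shift, with $Z\chi^i=\chi^{i+1}$ for $i<\nu$ and $Z\chi^\nu=0$. Take $B_m=0$ and
\begin{equation*}
A_m=-5I+\Lambda_m\otimes I+I\otimes Z,\qquad 20D_m=-A_m-A_m'-O'O\otimes\chi^\nu(\chi^\nu)' .
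\end{equation*}
Then $\|A_m\|\le9$ and $2I\le-A_m-A_m'\le18I$, so that $I\le20D_m\le18I$. The trajectory from $y_0\otimes\chi^0$ is $\xi(t)=e^{-5t}y(t)\otimes e^{tZ}\chi^0$, and the last coordinate of $e^{tZ}\chi^0$ is $t^\nu/\nu!$. Thus
\begin{equation*}
20\int_0^T\xi'D_\mu\xi\,dt=|y_0|^2-|\xi(T)|^2-\int_0^T\varphi|Oy|^2dt .
\end{equation*}
The left-hand side is nondecreasing in $T$, and $\xi(T)\to0$. Let $T\to\infty$ and take the supremum over $\mu$.
\epf

\subsection{Lower bound on the number of quadratic forms}
\begin{theorem}\label{th:lower}
For all small enough $\eps$, one has $\ln\ln K(\eps)\ge c\sqrt{L\ln M}$. The bound is attained by data of dimension $\exp O(\sqrt L)$.
\end{theorem}
\pf Take $k=\lfloor\sqrt{L/(2560\ln M)}\rfloor$, so that $\eps\le\delta^8$ by Eq.~\eqref{eq:sizes}. Apply Lemma \ref{lem:real} with
\begin{equation*}
y=(S,\zeta),\quad\zeta\in\dR^r,\qquad\Lambda_m=R_m\oplus0,\qquad Oy=(z(S)-\zeta)/\sqrt2 .
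\end{equation*}
The dimension is at most $3(\nu+1)M^n=\exp O(\sqrt L)$. Put $y^a=(S^0,z^a)$, so that $|y^a|^2\le2$. We have
\begin{equation}\label{eq:W}
W\ge0,\qquad W(0,\zeta)=\vartheta|\zeta|^2/2,\qquad W(y^a)\le2\delta^{20}.
\end{equation}
The last bound is obtained with the signal $\mu^a$. For this signal, $Oy(t)=0$ when $t\ge1$ and $|Oy(t)|^2\le2$ when $t\le1$.

Suppose that $Q_1,\dots,Q_K$ satisfy Eq.~\eqref{eq:approx}. The quadratic forms
\begin{equation*}
\psi_i(y)=20(y\otimes\chi^0)'Q_i(y\otimes\chi^0)-|y|^2
\end{equation*}
then satisfy $|\max_i\psi_i(y)+W(y)|\le20\eps|y|^2$. If $K<2^r$, one form $\psi$ attains the maximum at two points $y^a$ and $y^{a'}$ with $a\ne a'$. Their difference is $(0,z^a-z^{a'})$, with $\delta\le|z^a-z^{a'}|\le2$. By Eq.~\eqref{eq:W},
\begin{gather*}
\psi(y^a)\ge-2\delta^{20}-40\eps,\qquad\psi(y^{a'})\ge-2\delta^{20}-40\eps,\\
\psi(y^a+y^{a'})\le160\eps,\qquad\psi(y^a-y^{a'})\le-\vartheta\delta^2/2+80\eps .
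\end{gather*}
Every quadratic form obeys the parallelogram identity
\begin{equation*}
\psi(y^a+y^{a'})+\psi(y^a-y^{a'})=2\psi(y^a)+2\psi(y^{a'}).
\end{equation*}
With Eq.~\eqref{eq:weight}, this gives $\delta^7/2\le8\delta^{20}+400\delta^8$, which is false for large $k$. Hence $K\ge2^r$. By Eq.~\eqref{eq:sizes}, $\ln r\ge\frac1{102}\sqrt{L\ln M}-\frac12\ln M$, and the result follows.
\epf

Theorems \ref{th:upper} and \ref{th:lower} together prove Eq.~\eqref{eq:main}.

\subsection{Lower bound on the running time}
The exponential time hypothesis \cite{IP01} asserts that, for some $\alpha>0$, no algorithm decides the satisfiability of 3-CNF formulas with $v$ variables in time $O(2^{\alpha v})$.

\begin{theorem}\label{th:eth}
Consider algorithms that receive $\eps$, rational data satisfying Assumption \ref{hyp} and a rational unit vector $x$, of total bit size $\mathsf s$, and return $V(x)$ within $\eps$.
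\begin{itemize}
\item[(i)] Under the exponential time hypothesis, none runs in time $\mathsf s^{O(1)}\exp\exp\big(c\sqrt{L\ln M}\big)$.
\item[(ii)] None runs in time polynomial in $\mathsf s$ and $1/\eps$, unless 3-SAT can be solved in time $\exp O(\ln^2v)$.
\end{itemize}
\end{theorem}
\pf Take a formula with $v$ variables and $\ell$ distinct clauses of three literals each. Let $k$ be the smallest integer with $r=q^k\ge v$. Then $r\le Mv$ and $\ell\le8r^3$. Index the variables by elements $j$ of $\{1,\dots,q\}^k$, and define the linear functionals
\begin{equation*}
\alpha_j(S)=S_{\omega(j)}-z^0_jS_\emptyset,\qquad\bar\alpha_j(S)=\delta S_\emptyset-\alpha_j(S).
\end{equation*}
Their norms are at most $3$. Along every trajectory from $S^0$, one has $\alpha_j+\bar\alpha_j=\delta$. Under the signal $\mu^a$ and for $t\ge1$, one has $\alpha_j=\delta a_j$ and $\bar\alpha_j=\delta(1-a_j)$.

Associate $\bar\alpha_j$ with the $j$-th variable and $\alpha_j$ with its negation. To each clause associate the product of the three functionals of its literals. This product is a linear functional of $y=S\otimes S\otimes S$, of norm at most $27$. Let $O$ have these $\ell$ functionals, divided by $27\ell$, as its rows. The vector $y$ solves $\dot y=\Lambda_\mu y$ with
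\begin{equation*}
\Lambda_m=R_m\otimes I\otimes I+I\otimes R_m\otimes I+I\otimes I\otimes R_m .
\end{equation*}
Apply Lemma \ref{lem:real} with $y_0=S^0\otimes S^0\otimes S^0$ and $x=y_0\otimes\chi^0$. The data are rational, have dimension at most $8(\nu+1)M^{3n}$, and are computed in time polynomial in $v$.

Suppose that $a$ satisfies the formula. Under $\mu^a$, we have $Oy(t)=0$ for $t\ge1$ and $|Oy(t)|\le|S(t)|^3\le e^3$ for $t\le1$. Hence $W(y_0)\le e^6\delta^{20}$.

Suppose now that the formula is not satisfiable, and fix any signal and any time. Declare the $j$-th variable true if $|\alpha_j|\ge\delta/2$, and false otherwise. In the latter case $|\bar\alpha_j|\ge\delta/2$. Some clause is violated by this assignment, and its three functionals all have modulus at least $\delta/2$. Thus $|Oy(t)|\ge\delta^3/(216\ell)$ at all times. Since $1/\delta\ge r^n$, for large $k$ we obtain
\begin{equation*}
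W(y_0)\ge\vartheta\delta^6/(216\ell)^2\ge\delta^{12}.
\end{equation*}

As $V(x)=(1-W(y_0))/20$, knowing $V(x)$ within $\eps=\delta^{13}$ decides the formula when $v$ is large. For this $\eps$, Eq.~\eqref{eq:sizes} gives $\sqrt{L\ln M}\le130\ln r$. An algorithm as in (i) would therefore solve 3-SAT in time $v^{O(1)}e^{\sqrt{Mv}}$. The same estimate gives $1/\eps=\exp O(\ln^2v)$, which proves (ii).
\epf

\section{Example}\label{sec-example}
We illustrate the second stage of the quantizer for $M=2$ and $n=2$, where the classes can be counted by hand, see also \cite{RS15}. The class of a word of length $N$ is determined by the number $i$ of letters $1$ and by $\binom u{12}$. Exchanging two adjacent distinct letters changes $\binom u{12}$ by one, so this count takes all values from $0$ to $i(N-i)$. Hence
\begin{equation*}
|\mathcal W|=\sum_{i=0}^N\big(i(N-i)+1\big)=\frac{N^3+5N+6}6 .
\end{equation*}
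The shortest distinct equivalent words are $1221$ and $2112$. Table \ref{tab} compares the number of branches per block with that of the full tree. By Lemma \ref{lem:block}, the merging costs at most $8(\beta h)^3$ per block, in any dimension. Already at this order, Theorem \ref{th:upper} gives $\exp O(\eps^{-1/2}L^2)$ forms.

\begin{table}[h]
\centering
\begin{tabular}{rrr}
\hline
Steps per block&Full tree&Representatives\\
\hline
4&16&15\\
8&256&93\\
16&65\,536&697\\
32&$4.3\times10^9$&5\,489\\
64&$1.8\times10^{19}$&43\,745\\
\hline
\end{tabular}
\caption{Branches per block for two modes and order $n=2$.}\label{tab}
\end{table}

\section{Conclusion}\label{sec-conclusion}
We have determined how fast the number of quadratic forms must grow in dimension-free max-plus approximations of switched linear quadratic problems. Riccati solutions pre-computed along a universal list of signals reduce it from exponential in $1/\eps$ to $\exp\exp O(\sqrt{\ln(1/\eps)})$, see Theorem \ref{th:upper}. No choice of quadratic forms improves the order of the second exponent, see Theorem \ref{th:lower}. Under the exponential time hypothesis, no algorithm of any kind does so either, see Theorem \ref{th:eth}.

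The constants on the two sides of Eq.~\eqref{eq:main} differ, and we do not know the exact one. The bounds are asymptotic and concern the worst case, so the table may still be too large to store at moderate accuracy. The merging rule does not look at the data. It can therefore be applied before the data-dependent pruning rules of \cite{MDG08,GMQ11}, and the practical value of that combination remains to be tested.

\end{document}
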